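\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Cb}{\mathbb C}
\newcommand{\Nb}{\mathbb N}
\newcommand{\Rb}{\mathbb R}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\nf}{N_{3,2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Schwartz extensions by Mehler's formula]
{Schwartz extensions of Gelfand transforms\\
on the free nilpotent group $N_{3,2}$\\
by Mehler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fischer and Ricci proved that the Gelfand transform identifies the
$SO(3)$-invariant Schwartz functions on the free two-step nilpotent
group $\nf$ with the restrictions to the spectrum of the Schwartz
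functions on $\Rb^3$. We give a short and elementary proof of both
inclusions. The Schwartz extension of a Gelfand transform is written
as a one-dimensional integral, and it depends linearly and
continuously on the function.
\end{abstract}

\maketitle

\section{Introduction}

Consider a Gelfand pair $(K\ltimes N,K)$ in which $N$ is a simply
connected nilpotent Lie group. The eigenvalues of a generating family
of invariant differential operators realise its spectrum as a closed
subset $\Sigma$ of some $\Rb^q$ \cite{FeRu}. The conjecture studied in
\cite{FR} is that
\begin{center}
\textit{the Gelfand transform $\Gc$ maps $\Sc(N)^K$ isomorphically
onto $\Sc(\Sigma)$,}
\end{center}
where $\Sc(\Sigma)$ consists of the restrictions to $\Sigma$ of
Schwartz functions.

Astengo, Di Blasio and Ricci settled the case of the Heisenberg groups
\cite{ADR1,ADR2}. Fischer and Ricci \cite{FR} then treated $N=\nf$,
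$K=SO(3)$, which is the subject of this article. Their proof combines
the Heisenberg case with a Radon transform and a description of its
range, an expansion in the manner of Geller \cite{Ge} along the
singular part of $\Sigma$, a multivariate form of Hulanicki's theorem
\cite{Hu}, and the theorems of Schwarz and Mather on smooth invariants
\cite{Sc,Ma}. The pair is also covered by the later work of Fischer,
Ricci and Yakimova \cite{FRY1}, continued in \cite{FRY2}. That work
reaches many more pairs, and it again relies on quotient groups,
expansions along the singular set and Hulanicki's theorem.

We show that for $\nf$ a direct computation suffices. The Euclidean
Fourier transform of $F\in\Sc(N)^K$ can be written as
$$
\widehat F(\xi,\eta)
=\int_\Rb a(\tau,|\eta|^2,\xi\cdot\eta)\,e^{i\tau|\xi|^2}\,d\tau
$$
with $a$ a Schwartz function. Then $\Gc F$ is the restriction to
$\Sigma$ of
$$
\int_\Rb a(\tau,v,w)\,
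\exp\Big(i\int_0^\tau\frac{u+w^2\sigma^2}{1+v\sigma^2}\,d\sigma\Big)
\frac{d\tau}{\sqrt{1+v\tau^2}}\ ,
$$
and an integration by parts shows that this is a Schwartz function of
$(u,v,w)$ on the half-space $v\ge0$, which contains $\Sigma$.
Conversely, a change of variable puts every Schwartz function in this
form, up to an error that is flat on $v=0$. The error is dealt with by
summing a Laguerre series.

Behind the formula is Mehler's classical identity, in the form that
gives the eigenvalues of a Weyl operator with radial symbol
\cite[Section~2]{Le}. What we observe is that, with its parameters
restored, it is smooth in the spectral variables up to the singular
set, and rapidly decreasing. The use of smooth invariant theory in this
problem, and the idea of treating flat functions separately, come from
\cite{ADR1,ADR2,FR}. The argument depends on explicit spherical
functions, and we make no claim about general pairs.

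Apart from basic Fourier analysis and the open mapping theorem, we
quote three things: the list of bounded spherical functions, two
textbook properties of Laguerre functions, and the coefficients of
Seeley's reflection.

Section~\ref{sec_spectrum} recalls the spectrum and
Section~\ref{sec_results} states the theorem. The integral formula is
established in Section~\ref{sec_T}, and the theorem is proved in
Section~\ref{sec_proof}. The appendix contains short proofs of the two
known facts on Euclidean Schwartz spaces that we use.

\section{The Gelfand spectrum of $(SO(3)\ltimes\nf,SO(3))$}
\label{sec_spectrum}

Throughout, $N=\nf$ is $\Rb^3\times\Rb^3$ with the product
$$
(x,y)(x',y')=\big(x+x',\,y+y'+\tfrac12x\wedge x'\big),
$$
and $K=SO(3)$ acts by $k(x,y)=(kx,ky)$. We write $x=(\tilde x,x_3)$
with $\tilde x\in\Rb^2$. If $X_j,Y_j$ are the left-invariant vector
fields in the coordinate directions, the generators used to embed the
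spectrum are
$$
L=-\sum_jX_j^2,\qquad \Delta=-\sum_jY_j^2,\qquad D=-\sum_jX_jY_j .
$$

For $l\in\Nb=\{0,1,\dots\}$, let
$\Lc_l(t)=\frac1{l!}e^{t/2}\frac{d^l}{dt^l}(t^le^{-t})$. These
Laguerre functions form an orthonormal basis of $L^2(0,\infty)$, and
\begin{equation}\label{eq_gen}
\sum_{l\in\Nb}z^l\Lc_l(t)=\frac{e^{-c(z)t}}{1-z},
\qquad c(z)=\frac{1+z}{2(1-z)},\qquad |z|<1;
\end{equation}
see \cite[\S5.1 and \S5.7]{Sz}.

The bounded spherical functions are known from \cite{BJR,Fi}. In the
normalisation of \cite{FR}, they are the averages over $K$ of
\begin{align*}
&e^{-i\lambda y_3-irx_3}\,\Lc_l\big(\tfrac\lambda2|\tilde x|^2\big)
&&(\lambda>0,\ l\in\Nb,\ r\in\Rb),\\
&e^{-iRx_3}&&(R\ge0).
\end{align*}
Their eigenvalues under $(L,\Delta,D)$ are respectively
$$
\mu_{\lambda,l,r}=\big(\lambda(2l+1)+r^2,\ \lambda^2,\ \lambda r\big)
\qquad\text{and}\qquad (R^2,0,0).
$$
These points form the regular and the singular part of
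$\Sigma\subset\Rb^3$. At the point attached to a spherical function
$\phi$, the Gelfand transform of $F\in L^1(N)^K$ takes the value
$\int_NF\bar\phi$. As $F$ is invariant, the average over $K$ can be
omitted:
\begin{align}
\Gc F(\mu_{\lambda,l,r})
&=\int_NF(x,y)\,e^{i\lambda y_3+irx_3}\,
\Lc_l\big(\tfrac\lambda2|\tilde x|^2\big)\,dx\,dy,\label{eq_reg}\\
\Gc F(R^2,0,0)&=\int_NF(x,y)\,e^{iRx_3}\,dx\,dy.\label{eq_sing}
\end{align}
The group structure enters the proof only through these two formulae.

\section{Results}
\label{sec_results}

The space $\Sc(N)$ is the ordinary Schwartz space of $\Rb^6$. The
Fourier transform
$$
\widehat F(\xi,\eta)=\int F(x,y)\,e^{i(x\cdot\xi+y\cdot\eta)}\,dx\,dy
$$
is an isomorphism of $\Sc(N)^K$ onto $\Sc(\Rb^6)^K$. We regard
$\Sc(\Sigma)$ as the Fr\'echet space
$\Sc(\Rb^3)/\{f:f_{|\Sigma}=0\}$.

The spectrum lies in the half-space
$$
\Omega=\{(u,v,w)\in\Rb^3:v\ge0\}.
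$$
A Schwartz function on a closed half-space means a function that is
smooth up to the boundary and rapidly decreasing with all its
derivatives. Such functions carry the usual seminorms. The next two
statements are proved in the appendix.

\begin{lem}\label{lem_seeley}
There is a continuous linear extension operator from the Schwartz
space of a closed half-space of $\Rb^n$ to $\Sc(\Rb^n)$.
\end{lem}

Put $\rho(\xi,\eta)=(|\xi|^2,|\eta|^2,\xi\cdot\eta)\in\Omega$. By the
chain rule, $h\circ\rho\in\Sc(\Rb^6)^K$ whenever $h\in\Sc(\Omega)$.
The converse is a special case of the Schwarz--Mather theorem for
Schwartz functions \cite[Theorem~6.1]{ADR2}; our proof does not use
the general theorem.

\begin{prop}\label{prop_inv}
There is a continuous linear mapping $\Phi\mapsto h$ from
$\Sc(\Rb^6)^K$ to $\Sc(\Rb^3)$ such that $\Phi=h\circ\rho$.
\end{prop}

We can now state the result.

\begin{thm}\label{thm_main}
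The Gelfand transform is an isomorphism of Fr\'echet spaces from
$\Sc(\nf)^{SO(3)}$ onto $\Sc(\Sigma)$. Moreover, there is a continuous
linear mapping $\Ec:\Sc(\nf)^{SO(3)}\to\Sc(\Rb^3)$ such that
$(\Ec F)_{|\Sigma}=\Gc F$ for every $F$.
\end{thm}

The first assertion is the main theorem of \cite{FR}. The second is a
by-product of the method. In \cite{FR,FRY1} an extension with a
controlled seminorm is chosen only after that seminorm has been fixed.

\section{Laguerre coefficients and the mapping $T$}
\label{sec_T}

\subsection{The Gelfand transform in terms of $\widehat F$}

We begin with three standard consequences of \eqref{eq_gen}. The
second one is the form of Mehler's formula that we need.

\begin{lem}\label{lem_laguerre}
Let $k,l\in\Nb$, $\lambda>0$ and $s\in\Rb$.
\begin{itemize}
\item[(i)] The Fourier transform of $\Lc_l(\lambda|\tilde x|^2/2)$ on
$\Rb^2$ is $\frac{4\pi}\lambda(-1)^l\Lc_l(2|\tilde\xi|^2/\lambda)$.
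\item[(ii)] $\displaystyle
\frac{(-1)^l}2\int_0^\infty e^{ist/2}\Lc_l(t)\,dt
=\frac{(1+is)^l}{(1-is)^{l+1}}
=\frac{e^{i(2l+1)\arctan s}}{\sqrt{1+s^2}}$.
\item[(iii)] $|\Lc_l^{(k)}(t)|\le e\,(l+2)^{k+1}e^{-t/(4l+8)}$ for
$t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
For $|z|<1$ we have $\re c(z)\ge(1-|z|)/4$ and
$|c(z)|\le(1-|z|)^{-1}$. Cauchy's estimate on the circle
$|z|=1-\frac1{l+2}$, applied to the $k$-th $t$-derivative of
\eqref{eq_gen}, gives (iii). Next, the Fourier transform of the
Gaussian $(1-z)^{-1}e^{-c(z)\lambda|\tilde x|^2/2}$ is
$\frac{4\pi}\lambda(1+z)^{-1}e^{-2c(-z)|\tilde\xi|^2/\lambda}$, and
$$
\frac12\int_0^\infty e^{ist/2}\,\frac{e^{-c(-z)t}}{1+z}\,dt
=\frac1{(1-is)-z(1+is)} .
$$
Extracting the coefficient of $z^l$, by Cauchy's formula and Fubini's
theorem, gives (i) and (ii).
\end{proof}

The $K$-orbit of a point $(\xi,\eta)$ with $\eta\ne0$ is determined by
\begin{equation}\label{eq_coord}
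\lambda=|\eta|>0,\qquad r=\frac{\xi\cdot\eta}{\lambda}\in\Rb,\qquad
t=\frac{2(|\xi|^2-r^2)}\lambda\ge0 .
\end{equation}
For an invariant function $\Phi$, we denote its value on this orbit by
$$
\Phi[\lambda,r,t]
=\Phi\big((\sqrt{\lambda t/2},0,r),(0,0,\lambda)\big).
$$

\begin{lem}\label{lem_coeff}
If $F\in\Sc(N)^K$, then $\Gc F(R^2,0,0)=\widehat F((0,0,R),0)$ and
\begin{equation}\label{eq_coeff}
\Gc F(\mu_{\lambda,l,r})
=\frac{(-1)^l}2\int_0^\infty\widehat F[\lambda,r,t]\,\Lc_l(t)\,dt .
\end{equation}
In particular, $\Gc$ is injective on $\Sc(N)^K$.
\end{lem}

\begin{proof}
The first identity is \eqref{eq_sing}. In \eqref{eq_reg}, integrate in
$x_3$ and $y$, and apply Parseval's formula in $\tilde x$. By
Lemma~\ref{lem_laguerre}(i), the result is
$$
\frac{(-1)^l}{\pi\lambda}\int_{\Rb^2}
\widehat F\big((\tilde\xi,r),(0,0,\lambda)\big)\,
\Lc_l\big(2|\tilde\xi|^2/\lambda\big)\,d\tilde\xi ,
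$$
which is \eqref{eq_coeff} in polar coordinates. If $\Gc F=0$, the
completeness of the $\Lc_l$ gives $\widehat F=0$ for $\eta\ne0$, so
$F=0$.
\end{proof}

\subsection{The mapping $T$}

Call a smooth function on $\Omega$ \emph{moderate} if it and each of
its derivatives grow at most polynomially. Multiplication by a moderate
function is continuous on $\Sc(\Omega)$. For $(\tau,v,w)\in\Omega$,
set
$$
\theta=\theta(\tau,v)=\int_0^\tau\frac{d\sigma}{1+v\sigma^2},
\qquad
\beta=\beta(\tau,v)=\int_0^\tau\frac{\sigma^2\,d\sigma}{1+v\sigma^2}.
$$
Since $1+v\sigma^2\ge1$, the functions $\theta$, $\beta$,
$e^{\pm iw^2\beta}$ and $(1+v\tau^2)^{-1/2}$ are moderate. Also
\begin{equation}\label{eq_theta}
\lambda\,\theta(\tau,\lambda^2)=\arctan(\lambda\tau),
\qquad \tau-\theta=v\beta .
\end{equation}
For $a\in\Sc(\Omega)$ and $(u,v,w)\in\Omega$, we define
$$
Ta(u,v,w)=\int_\Rb a(\tau,v,w)\,
\frac{e^{i(u\theta+w^2\beta)}}{\sqrt{1+v\tau^2}}\,d\tau .
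$$

\begin{lem}\label{lem_T}
$T$ maps $\Sc(\Omega)$ continuously into itself.
\end{lem}

\begin{proof}
After absorbing a moderate factor into $a$, it is enough to consider
$Ub(u,v,w)=\int_\Rb b(\tau,v,w)e^{iu\theta}\,d\tau$ for
$b\in\Sc(\Omega)$. This function is smooth on $\Omega$, and
$\sup|Ub|$ is bounded by a seminorm of $b$. We have
$ue^{iu\theta}=-i(1+v\tau^2)\partial_\tau e^{iu\theta}$, so an
integration by parts gives
$$
u\,Ub=U\big(i\partial_\tau((1+v\tau^2)b)\big).
$$
Furthermore, $U$ commutes with $\partial_w$ and with multiplication by
$v$ and by $w$, and
$$
\partial_uUb=U(i\theta b),\qquad
\partial_vUb=U(\partial_vb)+u\,U(ib\,\partial_v\theta).
$$
By iteration, any differential operator with polynomial coefficients
sends $Ub$ to a function $Ub'$, where $b\mapsto b'$ is continuous and
linear on $\Sc(\Omega)$. The bound for $\sup|Ub'|$ finishes the proof.
\end{proof}

For $a\in\Sc(\Omega)$, the partial Fourier transform
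$h(u,v,w)=\int a(\tau,v,w)e^{iu\tau}d\tau$ is in $\Sc(\Omega)$. Hence
there is a function $F_a\in\Sc(N)^K$ with $\widehat{F_a}=h\circ\rho$,
that is,
$$
\widehat{F_a}(\xi,\eta)
=\int_\Rb a(\tau,|\eta|^2,\xi\cdot\eta)\,e^{i\tau|\xi|^2}\,d\tau .
$$

\begin{prop}\label{prop_formula}
For every $a\in\Sc(\Omega)$, we have $\Gc F_a=(Ta)_{|\Sigma}$.
\end{prop}

\begin{proof}
At $(R^2,0,0)$, both sides equal $\int a(\tau,0,0)e^{i\tau R^2}d\tau$.
Let $(u,v,w)=\mu_{\lambda,l,r}$. By \eqref{eq_coord},
$$
\widehat{F_a}[\lambda,r,t]
=\int_\Rb a(\tau,v,w)\,e^{i\tau r^2}e^{i\lambda\tau t/2}\,d\tau .
$$
Insert this in \eqref{eq_coeff}. The double integral converges
absolutely, and Lemma~\ref{lem_laguerre}(ii) with $s=\lambda\tau$
yields
$$
\Gc F_a(u,v,w)=\int_\Rb a(\tau,v,w)\,
\frac{e^{i(\tau r^2+(2l+1)\arctan(\lambda\tau))}}
{\sqrt{1+v\tau^2}}\,d\tau .
$$
Now $\lambda(2l+1)=u-r^2$ and $r^2v=w^2$. So, by \eqref{eq_theta}, the
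phase is
$$
\tau r^2+(u-r^2)\theta=u\theta+r^2v\beta=u\theta+w^2\beta ,
$$
as required.
\end{proof}

The last line is the reason why the singular set causes no trouble. The
quantity $r^2=w^2/v$ is not smooth at $v=0$, but it occurs only
multiplied by $\tau-\theta$, which is divisible by $v$.

\section{Proof of Theorem~\ref{thm_main}}
\label{sec_proof}

\subsection{The extension}
\label{subsec_ext}

Let $F\in\Sc(N)^K$. Write $\widehat F=h\circ\rho$ by
Proposition~\ref{prop_inv}, and define $a\in\Sc(\Omega)$ by
$$
a(\tau,v,w)=\frac1{2\pi}\int_\Rb h(u,v,w)\,e^{-iu\tau}\,du .
$$
Then $F=F_a$. By Lemma~\ref{lem_T}, $Ta\in\Sc(\Omega)$. Let
$\Ec F\in\Sc(\Rb^3)$ be its extension given by Lemma~\ref{lem_seeley}.
Each step is linear and continuous, and $(\Ec F)_{|\Sigma}=\Gc F$ by
Proposition~\ref{prop_formula}.

\subsection{Two classes of Gelfand transforms}

The first class is obtained by inverting $T$.

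\begin{lem}\label{lem_near}
Let $b\in\Sc(\Rb^3)$ be supported in $\{(s,v,w):vs^2\le1\}$, and let
$m(u,v,w)=\int_\Rb b(s,v,w)e^{ius}\,ds$. Then
$m_{|\Sigma}\in\Gc(\Sc(N)^K)$.
\end{lem}

\begin{proof}
On $\Omega$, set
$$
a(\tau,v,w)=b\big(\theta(\tau,v),v,w\big)\,
\frac{e^{-iw^2\beta}}{\sqrt{1+v\tau^2}} .
$$
Every derivative of $a$ is a finite sum of terms
$(\partial^\alpha b)(\theta,v,w)$ multiplied by moderate functions.
Where such a term is non-zero, we have $\sqrt v\,|\theta|\le1$. This
implies $|\tau|\le2|\theta|$, because
$\sqrt v\,\tau=\tan(\sqrt v\,\theta)$ for $v>0$, and $\tau=\theta$ for
$v=0$. Hence $a\in\Sc(\Omega)$.

For fixed $v\ge0$, the range of $\tau\mapsto\theta(\tau,v)$ is
$\{s:vs^2<\pi^2/4\}$, which contains the support of $b(\cdot,v,w)$.
The substitution $s=\theta$, $ds=d\tau/(1+v\tau^2)$, therefore gives
$Ta=m$ on $\Omega$. By Proposition~\ref{prop_formula},
$m_{|\Sigma}=\Gc F_a$.
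\end{proof}

The second class is obtained by inverting \eqref{eq_coeff}.

\begin{lem}\label{lem_flat}
If $m\in\Sc(\Rb^3)$ vanishes with all its derivatives on the plane
$v=0$, then $m_{|\Sigma}\in\Gc(\Sc(N)^K)$.
\end{lem}

\begin{proof}
For $\eta\ne0$, regard $\lambda,r,t$ as the functions of $(\xi,\eta)$
given by \eqref{eq_coord}, and set
$$
\Phi_l(\xi,\eta)=2(-1)^l\,m(\mu_{\lambda,l,r})\,\Lc_l(t).
$$
We estimate $\Phi_l$ by means of the weights
$$
P=\lambda(2l+1)+r^2+\lambda^{-1},\qquad Q=P(1+t).
$$
We have $P^2\ge4(2l+1)\ge l+2$ and $|\xi|^2=r^2+\lambda t/2$, so that
\begin{equation}\label{eq_Q}
Q\ge\max\big\{\sqrt{l+2},\ |\xi|^2,\ |\eta|,\ |\eta|^{-1}\big\}.
\end{equation}
Below, $M,M'\in\Nb$ are arbitrary, and the constants do not depend on
$l,\xi,\eta$.

Taylor's formula in $v$ bounds $|\partial^\alpha m(u,v,w)|$ on
$\Omega$ by a constant times $\min(1,v)^{M'}(1+|u|)^{-M'}$. This and
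Lemma~\ref{lem_laguerre}(iii) give
$$
|(\partial^\alpha m)(\mu_{\lambda,l,r})|\le C_{\alpha,M'}P^{-M'},
\qquad
|\Lc_l^{(k)}(t)|\le C_{k,M}\,P^{2(k+1+M)}(1+t)^{-M}.
$$
Taking $M'$ large, we see that each product
$(\partial^\alpha m)(\mu_{\lambda,l,r})\,\Lc_l^{(k)}(t)$ is
$O(Q^{-M})$ for every $M$. By the chain rule, a derivative
$(-1)^l\partial^\gamma\Phi_l$ is a finite sum of such products,
multiplied by fixed polynomials in $l,\xi,\eta,|\eta|^{-1}$. By
\eqref{eq_Q}, it is also $O(Q^{-M})$ for every $M$, and consequently
$$
\sum_{l\in\Nb}|\partial^\gamma\Phi_l(\xi,\eta)|
\le C_{\gamma,M}\big(|\xi|^2+|\eta|+|\eta|^{-1}\big)^{-M}.
$$

Thus $\Phi=\sum_l\Phi_l$ is smooth for $\eta\ne0$, and all its
derivatives decrease rapidly at infinity and vanish to infinite order
as $\eta\to0$. Extended by zero on $\eta=0$, it belongs to
$\Sc(\Rb^6)^K$. Let $F\in\Sc(N)^K$ satisfy $\widehat F=\Phi$. For fixed
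$\lambda$ and $r$, the function $\Phi[\lambda,r,\cdot]$ is a Laguerre
series with square-summable coefficients. So \eqref{eq_coeff} and
orthonormality give $\Gc F(\mu_{\lambda,l,r})=m(\mu_{\lambda,l,r})$. On
the singular part of $\Sigma$, both $\Gc F$ and $m$ vanish.
\end{proof}

\subsection{End of the proof}

By Subsection~\ref{subsec_ext} and Lemma~\ref{lem_coeff}, the mapping
$\Gc:\Sc(N)^K\to\Sc(\Sigma)$ is well defined, continuous and
injective.

To see that it is onto, let $m\in\Sc(\Rb^3)$ and write
$m(u,v,w)=\int_\Rb b(s,v,w)e^{ius}\,ds$ with $b\in\Sc(\Rb^3)$. Choose
$\kappa\in C_c^\infty(-1,1)$ equal to $1$ near $0$. The decomposition
$$
b=\kappa(vs^2)\,b+\big(1-\kappa(vs^2)\big)\,b
$$
into two Schwartz functions induces a decomposition $m=m_0+m_1$.
Lemma~\ref{lem_near} applies to $m_0$. The second summand of $b$
vanishes in a neighbourhood of the plane $v=0$. Hence all derivatives
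of $m_1$ vanish on that plane, and Lemma~\ref{lem_flat} applies to
$m_1$. So $m_{|\Sigma}\in\Gc(\Sc(N)^K)$.

The inverse of $\Gc$ is continuous by the open mapping theorem, and
Theorem~\ref{thm_main} is proved. \qed

\appendix

\section{Euclidean Schwartz spaces}

We prove here Lemma~\ref{lem_seeley} and Proposition~\ref{prop_inv}.
The symbol $C_b^\infty$ denotes the smooth functions whose derivatives
of all orders $\ge0$ are bounded.

\subsection{Proof of Lemma~\ref{lem_seeley}}

We use Seeley's reflection. By \cite{Se}, there are real numbers $d_k$,
$k\in\Nb$, such that $\sum_k|d_k|2^{kj}<\infty$ and
$\sum_kd_k(-2^k)^j=1$ for all $j\in\Nb$. Given a Schwartz function $f$
on $\Rb^{n-1}\times[0,\infty)$, put
$$
f(p,s)=\sum_kd_k\,f(p,-2^ks)\qquad\text{for } s<0 .
$$
The first property, together with $|s|\le2^k|s|$, bounds each Schwartz
seminorm on $s<0$ by a multiple of the same seminorm on $s\ge0$. The
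second makes all derivatives match at $s=0$. \qed

\subsection{Proof of Proposition~\ref{prop_inv}}

We first recall Whitney's theorem on even functions \cite{Wh}, in the
form that we need.

\begin{lem}\label{lem_whitney}
If $H\in\Sc(\Rb^{n-1}\times\Rb)$ is even in the last variable, then
$H(p,s)=H^\flat(p,s^2)$, where $H^\flat\in\Sc(\Rb^n)$ depends linearly
and continuously on $H$. The same holds with $C_b^\infty$ in place of
$\Sc$.
\end{lem}

\begin{proof}
The operator
$$
WH(p,s)=\frac{\partial_sH(p,s)}{2s}
=\frac12\int_0^1(\partial_s^2H)(p,\sigma s)\,d\sigma
$$
acts continuously on the even functions of either class: use the first
expression for $|s|\ge1$ and the second for $|s|\le1$. Since
$\partial_t^k[H(p,\sqrt t)]=(W^kH)(p,\sqrt t)$, the function
$H(p,\sqrt t)$ is in the same class on $t\ge0$. Extend it by Seeley's
reflection, which preserves both classes.
\end{proof}

Let $\Phi\in\Sc(\Rb^6)^K$. Any two vectors can be rotated
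simultaneously into the plane $\Rb^2\times\{0\}\cong\Cb$. It is
therefore enough to obtain $\Phi=h\circ\rho$ on $\Cb^2$. The
restriction $\Phi_0$ of $\Phi$ to $\Cb^2$ is invariant under
multiplication by $e^{i\alpha}$. It is also invariant under complex
conjugation, which is induced by the half-turn about the first axis.
Set
$$
q(\xi,\eta)
=\big(|\xi|^2,\,|\eta|^2,\,\re(\xi\bar\eta),\,\im(\xi\bar\eta)\big),
\qquad q^*=(q_1,q_2,2q_3,2q_4).
$$
On $\Cb^2$ we have
$$
\rho=(q_1,q_2,q_3),\qquad q_4^2=q_1q_2-q_3^2,\qquad
|\xi\bar x+\eta\bar y|^2=q(\xi,\eta)\cdot q^*(x,y).
$$

\emph{A bounded function of $q$.} Apply Lemma~\ref{lem_whitney} to the
Bessel function $\frac1{2\pi}\int_0^{2\pi}e^{is\cos\alpha}d\alpha$. We
obtain $J\in C_b^\infty(\Rb)$ such that, for $\zeta\in\Cb$, the mean of
$e^{i\re(e^{i\alpha}\zeta)}$ over $\alpha$ is $J(|\zeta|^2)$. Let
$\Psi\in\Sc(\Cb^2)$ be invariant under multiplication by
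$e^{i\alpha}$, and write
$$
\Psi(\xi,\eta)
=\int_{\Cb^2}g(x,y)\,e^{i\re(\xi\bar x+\eta\bar y)}\,dx\,dy,
\qquad g\in\Sc(\Cb^2).
$$
Averaging over $\alpha$ gives $\Psi=(B\Psi)\circ q$, where
$$
B\Psi(p)=\int_{\Cb^2}g(x,y)\,J\big(p\cdot q^*(x,y)\big)\,dx\,dy,
\qquad p\in\Rb^4 .
$$
The mapping $B$ is linear, and each derivative of $B\Psi$ is bounded on
$\Rb^4$ by a Schwartz seminorm of $\Psi$.

\emph{Rapid decrease.} Choose a real $\psi\in C_c^\infty(\Rb^4)$ whose
translates $\psi_n=\psi(\cdot-n)$, $n\in\Zb^4$, satisfy
$\sum_n\psi_n^2=1$. Set
$$
H=\sum_{n\in\Zb^4}\psi_n\;B\big((\psi_n\circ q)\,\Phi_0\big).
$$
Then $H\circ q=\sum_n(\psi_n\circ q)^2\Phi_0=\Phi_0$. On the support of
$\psi_n\circ q$ we have $1+|n|\le C(1+|\xi|+|\eta|)^2$. So, for every
$M$, each Schwartz seminorm of $(\psi_n\circ q)\Phi_0$ is at most
$(1+|n|)^{-M}$ times a continuous seminorm of $\Phi_0$ that does not
depend on $n$. It follows that $H\in\Sc(\Rb^4)$, with continuous
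dependence on $\Phi$.

\emph{Elimination of $q_4$.} Conjugation fixes $\Phi_0$, $q_1$, $q_2$
and $q_3$, and changes the sign of $q_4$. We may thus replace $H$ by
its even part in the last variable. Then
$$
h(u,v,w)=H^\flat(u,v,w,uv-w^2)
$$
is a Schwartz function on $\Rb^3$, and $h\circ\rho=H\circ q=\Phi_0$ on
$\Cb^2$. Every step is linear and continuous in $\Phi$. \qed

\end{document}
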